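\documentclass[reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\rg}{rg}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\op}{op}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\N{\mathbb N}
\def\M{\mathcal M}
\def\Z{\mathcal Z}
\def\D{\mathcal D}
\def\E{\mathcal E}
\def\F{\mathcal F}
\def\HH{\mathcal H}
\def\Sg{\mathcal S}
\def\eps{\varepsilon}

\begin{document}

\title[Elliptic complexes of cone operators of arbitrary order]{Ideal boundary conditions for elliptic complexes of cone operators of arbitrary order}
\author{Claude}
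\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the minimal domain, and the quotient of the maximal domain by it, for each operator of an elliptic complex of arbitrary orders on a compact manifold with conical singularities. The results hold in every weighted $L^p$ space, $1<p<\infty$, with no condition on the boundary spectrum, and they require ellipticity only in the degree concerned. For first order complexes in $L^2$, Krainer and Mendoza identified the quotient with the indicial cohomology in the critical strip. We show that this identification fails in every higher order. In general the quotient is the range of a natural map between the cohomology spaces of two truncated complexes of formal series. We deduce an exact dimension formula, compute the Green pairing, and find the rank of the map between consecutive quotients.
\end{abstract}

\maketitle

\section{Introduction}

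Blowing up the singular points of a compact space with conical singularities produces a compact manifold $\M$ with boundary $\Z$. Let $x\geq 0$ be a defining function of $\Z$. The natural differential operators in this setting are the cone operators $x^{-\nu}T$, where $\nu>0$ and $T$ lies in Melrose's class $\Diff^m_b$ of operators generated by the vector fields tangent to $\Z$, see \cite{Me}.

Our subject is a complex
\begin{equation}\label{Complex}
0\to C_c^\infty(\mathring\M;E^0)\xrightarrow{A_0}C_c^\infty(\mathring\M;E^1)\xrightarrow{A_1}\cdots\to C_c^\infty(\mathring\M;E^N)\to 0
\end{equation}
of operators $A_q\in x^{-\nu_q}\Diff_b^{m_q}(\M;E^q,E^{q+1})$ between Hermitian vector bundles. The orders $m_q\geq1$ and the real numbers $\nu_q>0$ are arbitrary. We call \eqref{Complex} \emph{elliptic in degree $q$} if the principal $b$-symbols of $x^{\nu_{q-1}}A_{q-1}$ and $x^{\nu_q}A_q$ form a sequence that is exact at $E^q$ over ${}^bT^*\M\setminus0$. When $\nu_q=m_q$ for all $q$, ellipticity in all degrees is the usual $c$-ellipticity. A single operator with injective symbol forms a complex that is elliptic in degree $0$.

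Let $\gamma\in\R$ and $1<p<\infty$, and define $L^p_b$ by means of a smooth positive $b$-density. The maximal domain of $A_q$ is the Banach space
\[
\D^q_{\max}=\{u\in x^{-\gamma}L^p_b(\M;E^q): A_qu\in x^{-\gamma}L^p_b(\M;E^{q+1})\},
\]
and the minimal domain $\D^q_{\min}$ is the closure of $C_c^\infty(\mathring\M;E^q)$ in it. Following Br\"uning and Lesch \cite{BL92}, an \emph{ideal boundary condition} is a family of closed subspaces $\D^q_{\min}\subset\D^q\subset\D^q_{\max}$ with $A_q\D^q\subset\D^{q+1}$. To list these one must know $\D^q_{\min}$, the quotients
\[
\E^q=\D^q_{\max}/\D^q_{\min},
\]
and the maps $\mathfrak a_q:\E^q\to\E^{q+1}$ induced by the $A_q$. We begin with the minimal domain. Let $H^{\mu,p}_b$ be the $b$-Sobolev spaces based on $L^p_b$, and put
\[
\mathcal R^q=\D^q_{\max}\cap\bigcap_{\eps>0}x^{\nu_q-\gamma-\eps}H^{m_q,p}_b(\M;E^q).
\]

\begin{theorem}\label{ThmMin}
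If \eqref{Complex} is elliptic in degree $q$, then $\D^q_{\min}=\mathcal R^q+A_{q-1}\mathcal R^{q-1}$.
\end{theorem}

To describe $\E^q$, fix $q$ and set
\[
P=x^{\nu_q}A_q,\qquad Q=A_{q-1}x^{\nu_{q-1}},\qquad \alpha=-\gamma,\qquad\beta=\nu_q-\gamma .
\]
Then $P$ and $Q$ are $b$-operators with $PQ=0$. In a collar of $\Z$ every $b$-operator has a Taylor series $T\sim\sum_k x^kT^{(k)}$, whose coefficients $T^{(k)}$ act on $\Z^\wedge=(0,\infty)\times\Z$ and commute with $x\partial_x$. For $\sigma\in\C$ let $\Sg_\sigma=\Sg_\sigma(E)$ be the space of finite sums
\[
\sum_j c_j(z)\,x^{i\sigma}\log^jx,\qquad c_j\in C^\infty(\Z;E|_\Z).
\]
We call $\sigma$ the \emph{exponent} and $\wt\sigma=-\Im\sigma$ the \emph{weight} of such a section. For an interval $I\subset\R$ let
\[
\Sg_I=\bigoplus_{\wt\sigma\in I}\Sg_\sigma,
\]
and let $T_I$ act on $\Sg_I$, for bounded $I$, by applying the Taylor series of $T$ and discarding the terms whose weight is not in $I$. Since $P_IQ_I=0$ and $P^{(0)}Q^{(0)}=0$, we have cohomology spaces
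\[
\HH^q_I=\ker P_I/\rg Q_I,\qquad \HH^q_\sigma=(\Sg_\sigma\cap\ker P^{(0)})/Q^{(0)}\Sg_\sigma .
\]
The second is the indicial cohomology of Krainer and Mendoza. Let
\[
\Sigma=\{\sigma:\alpha<\wt\sigma<\beta\}=\{\sigma:\gamma-\nu_q<\Im\sigma<\gamma\}
\]
be the critical strip. Their main result \cite[Theorem 1.5]{KM} is that
\begin{equation}\label{KMformula}
\E^q\cong\bigoplus_{\sigma\in\Sigma}\HH^q_\sigma
\end{equation}
if $p=2$, all $m_j$ and $\nu_j$ equal $1$, and the complex is elliptic in all degrees.

Discarding the terms of weight $\beta$ defines a chain map $\Sg_{(\alpha,\beta]}\to\Sg_{[\alpha,\beta)}$. Let $\omega=\omega(x)$ be a real cut-off function supported in the collar and equal to $1$ near $\Z$. The general form of \eqref{KMformula} is the following.

\begin{theorem}\label{ThmA}
Suppose \eqref{Complex} is elliptic in degree $q$. For every $\gamma\in\R$ and $1<p<\infty$ there is a canonical isomorphism
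\[
\E^q\cong\rg\bigl(\HH^q_{(\alpha,\beta]}\to\HH^q_{[\alpha,\beta)}\bigr).
\]
More precisely, $\D^q_{\max}=\D^q_{\min}+\omega\ker P_{(\alpha,\beta]}$, and for $u\in\ker P_{(\alpha,\beta]}$ one has $\omega u\in\D^q_{\min}$ if and only if the image of $u$ in $\HH^q_{[\alpha,\beta)}$ is zero.
\end{theorem}

In particular $\E^q$ is independent of $p$, and it depends only on the coefficients $P^{(k)}$, $Q^{(k)}$ with $k<\nu_q$. To compare it with the indicial cohomology, let $\F_\sigma$ be the space of formal series $u=\sum_{j\geq0}u_{\sigma-ij}$ with $u_{\sigma-ij}\in\Sg_{\sigma-ij}$. For $r,s\in\N_0$ define subspaces of $\HH^q_\sigma$ by
\begin{align*}
Z^r_\sigma&=\{[u_\sigma]:u\in\F_\sigma,\ Pu\in x^{r+1}\F_\sigma\},\\
B^s_\sigma&=\{[u_\sigma]:u\in\F_\sigma\cap Q(x^{-s}\F_\sigma)\}.
\end{align*}
They do not depend on $\gamma$, and
\[
0=B^0_\sigma\subset B^1_\sigma\subset\dots\subset Z^1_\sigma\subset Z^0_\sigma=\HH^q_\sigma .
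\]
For $\wt\sigma>\alpha$ let $\E^q_\sigma\subset\E^q$ consist of the classes of $\omega u$ with $u\in\F_\sigma\cap\ker P_{(\alpha,\beta]}$. For $\sigma\in\Sigma$ let
\[
r(\sigma)=\lfloor\beta-\wt\sigma\rfloor,\qquad s(\sigma)=\lfloor\wt\sigma-\alpha\rfloor
\]
be the integer parts of the distances from $\sigma$ to the two boundary lines of $\Sigma$.

\begin{theorem}\label{ThmB}
Suppose \eqref{Complex} is elliptic in degree $q$. Then $\bigoplus_{\sigma\in\Sigma}\HH^q_\sigma$ is finite-dimensional. The space $\E^q$ is the direct sum of the $\E^q_\sigma$ with $\alpha<\wt\sigma\leq\alpha+1$, one has $\E^q_\sigma=0$ for $\wt\sigma\geq\beta$, and passing to the leading term gives isomorphisms
\[
\E^q_\sigma/\E^q_{\sigma-i}\cong Z^{r(\sigma)}_\sigma/B^{s(\sigma)}_\sigma,\qquad\sigma\in\Sigma .
\]
Hence
\[
\dim\E^q=\sum_{\sigma\in\Sigma}\dim Z^{r(\sigma)}_\sigma/B^{s(\sigma)}_\sigma\leq\sum_{\sigma\in\Sigma}\dim\HH^q_\sigma .
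\]
\end{theorem}

If $\nu_q\leq1$, then $r(\sigma)=s(\sigma)=0$ and we obtain \eqref{KMformula}, now for all orders and all $1<p<\infty$. This range of $\nu_q$ is optimal. For every $\nu_q>1$ and every order there are complexes, elliptic in all degrees, for which the inequality is strict, and each Taylor coefficient of order $k<\nu_q$ can affect $\dim\E^q$ (Proposition~\ref{Sharp}). The inequality can also be strict for a geometric operator, the adjoint of the linearized scalar curvature on a conic surface (Example~\ref{Surface}). Theorem~\ref{ThmA} is false for $p=1$ (Example~\ref{Lone}).

The proof of Theorem~\ref{ThmA} has two parts. First we subtract from $u\in\D^q_{\max}$ a coboundary, chosen so that the difference solves an elliptic equation. The difference has an asymptotic expansion, whose relevant part depends continuously on $u$ and lies in a fixed finite-dimensional space. An element of $\D^q_{\min}$ therefore has the same expansion as some compactly supported section. This shows directly that singular sections in $\D^q_{\min}$ are exact. In \cite{KM} that step rests on a duality theorem for holomorphic families of complexes. The second part deals with the two boundary lines of $\Sigma$, where the restriction $1<p<\infty$ is essential.

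With this approach duality becomes a consequence. Let $A_q^\star$ be the formal adjoint of $A_q$ for the inner product $\langle\cdot,\cdot\rangle$ of $x^{-\gamma}L^2_b$. Let the adjoint complex act in $x^{-\gamma}L^{p'}_b$, $1/p+1/p'=1$, and mark its objects in degree $q+1$ by a star. Write
\[
[u,v]_{A_q}=\langle A_qu,v\rangle-\langle u,A_q^\star v\rangle,\qquad\sigma^\star=\overline{\sigma-i(2\gamma-\nu_q)}.
\]

\begin{theorem}\label{ThmC}
Suppose \eqref{Complex} is elliptic in degrees $q$ and $q+1$. If $u=\sum u_\sigma$ and $v=\sum v_\sigma$ represent elements of $\E^q$ and $\E^{\star,q+1}$ as in Theorem~\ref{ThmA}, then
\[
[\omega u,\omega v]_{A_q}=\sum_{\sigma}\sum_{k\geq0}\bigl\langle x^{k-\nu_q}(P^{(k)}\omega-\omega P^{(k)})u_\sigma,\,v_{\sigma^\star+ik}\bigr\rangle .
\]
For all $\sigma\in\C$ and $r,s\in\N_0$, the term with $k=0$ induces a nondegenerate pairing
\[
Z^r_\sigma/B^s_\sigma\times Z^{\star,s}_{\sigma^\star}/B^{\star,r}_{\sigma^\star}\to\C .
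\]
\end{theorem}

For first order complexes and $r=s=0$ this gives Theorems 1.6 and 1.7 of \cite{KM}. Likewise, Theorem~\ref{ThmMin} extends their Theorem 1.4.

Section~\ref{Prelim} records what we use about a single elliptic operator. Theorems~\ref{ThmMin} and~\ref{ThmA} are proved in Section~\ref{Spaces}, granting a proposition about the boundary lines that is established in Section~\ref{Indicial}. Theorems~\ref{ThmB} and~\ref{ThmC} are proved in Sections~\ref{Filtration} and~\ref{Green}. Section~\ref{IBC} gives the rank of $\mathfrak a_q$, and Section~\ref{Examples} contains the examples. In Section~\ref{Mixed} we extend the description of the domains to complexes of Douglis--Nirenberg type.

\medskip
Ideal boundary conditions originate in Cheeger's work on the de Rham complex \cite{Ch}. The de Rham and Dolbeault complexes on cones are studied in \cite{BL93,GL}, the former also in $L^p$ \cite{Yo,Bei}. Recent work on domains for particular first order complexes and systems includes \cite{JTY,Tr}. General elliptic complexes in weighted Sobolev spaces on conic manifolds were considered by Schulze \cite{Sch88}. For one elliptic operator of any order, the closed extensions are described by Lesch \cite{Le}, Gil and Mendoza \cite{GM}, Gil, Krainer and Mendoza \cite{GKM}, and in $L^p$ by Schrohe and Seiler \cite{SS05}. In that case the higher Taylor coefficients change the singular functions, possibly by terms on a boundary line of $\Sigma$ as noted in \cite{SS05}, but they never change their number.

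The work closest to ours is \cite{KM}. From it we take the indicial cohomology, the argument for its finite dimension, and the use of a Laplacian to produce expansions. The spaces $Z^r_\sigma$ and $B^s_\sigma$ are the usual cycles and boundaries of the spectral sequence of a filtered complex. For first order complexes, its first differential is the map $\mathbf P^{(1)}_q$ of \cite[Section 9]{KM}.

\section{Preliminaries}\label{Prelim}

We fix $q$, assume ellipticity in degree $q$, and write $l=m_{q-1}$ and $m=m_q$. If $q=0$ we take $E^{-1}=0$ and $l=\nu_{-1}=1$. Bundles are mostly omitted from the notation, and $C_c^\infty$ refers to the interior. We identify each bundle over the collar with a pull-back from $\Z$ in such a way that the Hermitian metric times the $b$-density is invariant under dilations of $x$. The $L^2_b$ pairing is denoted $(\cdot,\cdot)$, and $T^*$ is the formal adjoint for it.

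For $\mu\in\mathbb Z$ abbreviate
\[
W^\mu=H^{\mu,p}_b(\M),\qquad x^{t-}W^\mu=\bigcap_{\eps>0}x^{t-\eps}W^\mu .
\]
Let $W^\mu_\wedge$ be the $L^p$ Sobolev space of the cylinder $\Z^\wedge$ in the variable $\log x$. The space $C_c^\infty$ is dense in $x^tW^\mu$, and likewise on $\Z^\wedge$. Dropping the index $q$, we have
\[
\D_{\max}=\{u\in x^\alpha W^0:Pu\in x^\beta W^0\}.
\]
Through Section~\ref{Filtration} we use only that $PQ=0$, that the symbol sequence of $Q$ and $P$ is exact, and that $\alpha<\beta$. So $\alpha$ and $\beta$ may be varied independently while $P$ and $Q$ stay fixed.

The first lemma follows from Taylor's formula and the integrability properties of exponential polynomials in $\log x$.

\begin{lemma}\label{Elementary}
Let $\mu\in\mathbb Z$.
\begin{enumerate}
\item[(a)] If $u\in\Sg_\R$, then $\omega u\in x^tW^\mu$ if and only if $u\in\Sg_{(t,\infty)}$, and $\omega u\in x^{t-}W^\mu$ if and only if $u\in\Sg_{[t,\infty)}$.
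\item[(b)] Let $T$ be a $b$-operator, $I$ a bounded interval with right endpoint $t$, and $u\in\Sg_I$. Then $T\omega u-\omega T_Iu$ belongs to $x^{t-}W^\mu$, and to $x^tW^\mu$ if $t\in I$.
\end{enumerate}
\end{lemma}

The Mellin transform is $\hat u(\sigma)=\int_0^\infty x^{-i\sigma}u\,dx/x$. The indicial family of a $b$-operator $T$ is the polynomial $\hat T$ defined by $T^{(0)}(x^{i\sigma}c)=x^{i\sigma}\hat T(\sigma)c$. The map $u\mapsto\widehat{\omega u}$ identifies $\Sg_{\sigma_0}$ with the space of $C^\infty(\Z)$-valued meromorphic germs at $\sigma_0$ modulo holomorphic germs, and it turns $T^{(0)}$ into multiplication by $\hat T$, see \cite[Section 4]{KM}.

Let $S(\sigma)$ be a family of pseudodifferential operators on $\Z$ which is holomorphic, and of order $k$ with parameter $\Re\sigma$, in a strip containing the lines $\wt\sigma=t_1$ and $\wt\sigma=t_2$ in its interior. For $t_1\leq t\leq t_2$, multiplication of the Mellin transform by $S$ on the line $\wt\sigma=t$ defines a bounded operator
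\begin{equation}\label{MellinOp}
\op_t(S):x^tW_\wedge^{\mu+k}\to x^tW_\wedge^\mu,
\end{equation}
and these operators agree on the intersections of their domains. This fact and the next theorem belong to the standard theory of a single operator. See \cite{Ko,Me,Sch91} for $p=2$ and \cite{MP,LM,SS01,SS05} for general $p$.

\begin{theorem}\label{Single}
Let $L\in\Diff^n_b(\M;E)$, $n\geq1$, have invertible principal $b$-symbol.
\begin{enumerate}
\item[(a)] $\hat L(\sigma)^{-1}$ is meromorphic in $\C$. Its set of poles, $\spec_b(L)$, is finite in each horizontal strip of finite width. The coefficients of its singular parts are smoothing operators of finite rank. Away from the poles it is a pseudodifferential family of order $-n$ with parameter $\Re\sigma$, locally uniformly in $\Im\sigma$.
\item[(b)] If no point of $\spec_b(L)$ has weight $t$, then $L:x^tW^n\to x^tW^0$ is Fredholm.
\item[(c)] If $t_0<t$, $u\in x^{t_0}W^0$ and $Lu\in\omega\Sg_{(t_0,t)}+x^{t-}W^\mu$, then $u\in\omega\Sg_{(t_0,t)}+x^{t-}W^{\mu+n}$.
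\end{enumerate}
\end{theorem}

By (a), $L^{(0)}:\Sg_\sigma\to\Sg_\sigma$ is surjective, and its kernel is finite-dimensional and vanishes unless $\sigma\in\spec_b(L)$. The terms of lowest weight of an element of $\ker L_I$ lie in $\ker L^{(0)}$. So $\ker L_I$ is finite-dimensional for bounded $I$, and the lowest weight in any nonzero element is the weight of a point of $\spec_b(L)$.

On each bundle choose $\Delta\in\Diff^2_b$ with principal symbol $|\xi|^2$ times the identity, for a fixed $b$-metric. From now on
\[
X=P^*\Delta^l,\qquad Y=\Delta^mQ^*,\qquad L=XP+QY,\qquad n=2(l+m).
\]
Exactness of the symbol sequence makes the principal symbol of $L\in\Diff^n_b(\M;E^q)$ positive definite. From $PQ=0$ and $YX=0$ we get $LQY=QYL$. Hence for all $u$ and $h$,
\begin{equation}\label{Identity}
L(u-QYh)=XPu+QY(u-Lh).
\end{equation}

\section{The minimal domain and the spaces $\E^q$}\label{Spaces}

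An element of $\D_{\max}$ need not have an asymptotic expansion, but it has one after a coboundary is removed.

\begin{lemma}\label{Gauge}
There are a linear map $K:\D_{\max}\to x^{\alpha-}W^l(E^{q-1})$, a finite-dimensional space $V\subset\Sg_{[\alpha,\beta)}(E^q)$, and a continuous linear map $\tau:\D_{\max}\to V$ such that:
\begin{enumerate}
\item[(a)] $u-QKu-\omega\tau u\in x^{\beta-}W^m$ for all $u\in\D_{\max}$;
\item[(b)] $Ku\in\omega\Sg_{[\alpha,\beta)}+x^{\beta-}W^l$ if in addition $u\in\omega\Sg_{(\alpha,\beta]}+C_c^\infty$;
\item[(c)] $u=QKu$ on a subspace of finite codimension of $\D_{\max}\cap\ker P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\alpha_0<\alpha$ so that no point of $\spec_b(L)$ has weight in $[\alpha_0,\alpha)$. Then $L:x^{\alpha_0}W^n\to x^{\alpha_0}W^0$ is Fredholm, and by density its range has a finite-dimensional complement contained in $C_c^\infty$. So there are bounded operators $H:x^{\alpha_0}W^0\to x^{\alpha_0}W^n$ and $\Pi$ with
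\[
LH=1-\Pi,\qquad\rg\Pi\subset C_c^\infty,\qquad\rank\Pi<\infty .
\]
Put $K=YH$, and note that $Y$ has order $n-l$.

Let $u\in\D_{\max}$. Since $LHu\in x^\alpha W^0$, Theorem~\ref{Single}(c) gives $Hu\in\omega h+x^{\alpha-}W^n$ with $h\in\Sg_{(\alpha_0,\alpha)}$. By Lemma~\ref{Elementary}, $L_{(\alpha_0,\alpha)}h=0$, so $h=0$ by the choice of $\alpha_0$. Thus $Hu\in x^{\alpha-}W^n$ and $Ku\in x^{\alpha-}W^l$. If $u$ is as in (b), Theorem~\ref{Single}(c) also gives $Hu\in\omega\Sg_{(\alpha_0,\beta)}+x^{\beta-}W^n$. We have just seen that no weight below $\alpha$ occurs, and (b) follows on applying $Y$.

By \eqref{Identity},
\begin{equation}\label{GaugeEq}
L(u-QKu)=XPu+QY\Pi u\in x^\beta W^{m-n}.
\end{equation}
Theorem~\ref{Single}(c) and Lemma~\ref{Elementary} now give (a), with a unique $\tau u$ in the finite-dimensional space $V=\ker L_{(\alpha_0,\beta)}\subset\Sg_{[\alpha,\beta)}$. Let $\beta_0\in(\alpha,\beta)$ exceed all weights occurring in $V$. The Banach space $\omega V\oplus x^{\beta_0}W^m$ embeds continuously in $x^{\alpha_0}W^0$, and it contains the range of the bounded map $1-QK:\D_{\max}\to x^{\alpha_0}W^0$. The closed graph theorem shows that $\tau$ is continuous.

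Finally, if $Pu=0$ and $\Pi u=0$, then by \eqref{GaugeEq} the section $u-QKu$ lies in the kernel of $L$ on $x^{\alpha_0}W^0$. This kernel is finite-dimensional by Theorem~\ref{Single}, which proves (c).
\end{proof}

The space $\tau(C_c^\infty)$ is closed because it is finite-dimensional. Continuity of $\tau$ therefore gives $\tau(\D_{\min})=\tau(C_c^\infty)$, and Lemma~\ref{Gauge}(a) yields:

\begin{corollary}\label{MinIsExact}
For each $u\in\D_{\min}$ there is $\phi\in C_c^\infty$ such that
\[
u-QK(u-\phi)\in x^{\beta-}W^m .
\]
\end{corollary}

The next proposition controls the boundary lines of $\Sigma$. We shall use it for $Q$ with $t=\alpha$ and for $P$ with $t=\beta$. Its proof is given in Section~\ref{Indicial}.

\begin{proposition}\label{Lines}
Let $T$ be $P$ or $Q$, let $k$ be its order, and let $t\in\R$ and $w\in x^{t-}W^k$.
\begin{enumerate}
\item[(a)] If $Tw\in x^tW^0$, then for each $\eps>0$ there are $w_j\in C_c^\infty$ with $w_j\to w$ in $x^{t-\eps}W^k$ and $Tw_j\to Tw$ in $x^tW^0$.
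\item[(b)] If $f\in\Sg_{\{t\}}$ and $Tw-\omega f\in x^tW^0$, then $f\in T^{(0)}\Sg_{\{t\}}$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{ThmMin}]
Let $\mathcal N=x^{\beta-}W^m+Q(x^{\alpha-}W^l)$. Suppose $u\in\D_{\max}\cap\mathcal N$, and write $u=e+Qw$ accordingly. Then $Pe=Pu\in x^\beta W^0$ and $Qw=u-e\in x^\alpha W^0$. These conditions say that $e\in\mathcal R^q$ and $x^{\nu_{q-1}}w\in\mathcal R^{q-1}$. Conversely $\mathcal R^q+A_{q-1}\mathcal R^{q-1}\subset\D_{\max}\cap\mathcal N$. So the theorem is equivalent to
\begin{equation}\label{MinFormula}
\D_{\min}=\D_{\max}\cap\mathcal N .
\end{equation}
Corollary~\ref{MinIsExact} gives $\D_{\min}\subset\mathcal N$. For the other inclusion let $u=e+Qw$ be as above. Proposition~\ref{Lines}(a) provides $e_j,w_j\in C_c^\infty$ with $e_j\to e$ in $x^\alpha W^0$, $Pe_j\to Pe$ in $x^\beta W^0$, and $Qw_j\to Qw$ in $x^\alpha W^0$. Since $PQ=0$, the sections $e_j+Qw_j$ converge to $u$ in $\D_{\max}$.
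\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmA}]
By Lemma~\ref{Elementary}, $\omega\ker P_{(\alpha,\beta]}\subset\D_{\max}$. Let $u\in\ker P_{(\alpha,\beta]}$ and let $u'$ be its image in $\Sg_{[\alpha,\beta)}$. If $u'=Q_{[\alpha,\beta)}h$, then $\omega u-Q\omega h\in x^{\beta-}W^m$ and $\omega h\in x^{\alpha-}W^l$, so $\omega u\in\D_{\min}$ by \eqref{MinFormula}.

Conversely, let $\omega u\in\D_{\min}$ and choose $\phi$ by Corollary~\ref{MinIsExact}. By Lemma~\ref{Gauge}(b), $K(\omega u-\phi)\in\omega h+x^{\beta-}W^l$ with $h\in\Sg_{[\alpha,\beta)}$. Hence $\omega u-Q\omega h\in x^{\beta-}W^0$, and Lemma~\ref{Elementary} gives $u'=Q_{[\alpha,\beta)}h$.

It remains to find a representative for an arbitrary $u\in\D_{\max}$. Let $f_\alpha$ be the part of $\tau u$ of weight $\alpha$. Lemma~\ref{Gauge}(a) shows that $QKu+\omega f_\alpha\in x^\alpha W^0$. By Proposition~\ref{Lines}(b), $f_\alpha=Q^{(0)}h_\alpha$ with $h_\alpha\in\Sg_{\{\alpha\}}$. Put
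\[
v=\tau u-Q_{[\alpha,\beta)}h_\alpha\in\Sg_{(\alpha,\beta)}.
\]
Then
\[
u=\omega v+Q(Ku+\omega h_\alpha)+e,\qquad e\in x^{\beta-}W^m .
\]
Applying $P$ we find $Pe+\omega f_\beta\in x^\beta W^0$, where $f_\beta=P_{(\alpha,\beta]}v$. Because $Pe\in x^{\beta-}W^0$, only the weight $\beta$ occurs in $f_\beta$. Proposition~\ref{Lines}(b) gives $f_\beta=P^{(0)}h_\beta$ with $h_\beta\in\Sg_{\{\beta\}}$. Thus $v-h_\beta\in\ker P_{(\alpha,\beta]}$, and
\[
u-\omega(v-h_\beta)\in\D_{\max}\cap\mathcal N=\D_{\min}.
\]
The resulting isomorphism does not depend on $\omega$, since another cut-off function changes $\omega u$ by an element of $C_c^\infty$.
\end{proof}

\section{The indicial complex and the boundary lines}\label{Indicial}

Define meromorphic families of orders $-m$ and $-l$ by
\[
S_P=\hat L^{-1}\hat X,\qquad S_Q=\hat Y\hat L^{-1}.
\]
Their poles lie in $\spec_b(L)$, and their singular parts are smoothing and of finite rank. Passing to indicial families in \eqref{Identity}, with $h=\hat L^{-1}u$, we obtain
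\begin{equation}\label{Homotopy}
1=S_P\hat P+\hat QS_Q .
\end{equation}
As $\hat P\hat Q=0$, it follows that
\begin{equation}\label{GenInverse}
\hat TS_T\hat T=\hat T\qquad\text{for }T=P\text{ and }T=Q .
\end{equation}

\begin{lemma}\label{Finite}
$\HH^q_{\sigma_0}$ is finite-dimensional, and it is zero unless $\sigma_0\in\spec_b(L)$.
\end{lemma}

\begin{proof}
We argue as in \cite[Section 6]{KM}. A class is represented by a meromorphic germ $g$ at $\sigma_0$ for which $\hat Pg$ is holomorphic. By \eqref{Homotopy} it is also represented by $S_P\hat Pg$. The singular parts of the germs $S_Ph$, with $h$ holomorphic, form a finite-dimensional space, which is zero if $\sigma_0$ is not a pole of $S_P$.
\end{proof}

In the next two proofs $S=S_T$.

\begin{proof}[Proof of Proposition~\ref{Lines}\textup{(a)}]
We may assume that $\eps\leq1$ and that $S$ has no pole with weight in $[t-\eps,t)$. By density it suffices to find approximating sections in $x^tW^k$. Since $(1-\omega)w$ lies in that space for any cut-off function, we may assume that $w$ is supported where $\omega=1$, and regard it as a section on $\Z^\wedge$. As $T-T^{(0)}\in x\Diff^k_b$ on the collar,
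\[
g=T^{(0)}w\in x^tW^0_\wedge\cap x^{t-\eps}W^0_\wedge .
\]
For $\phi\in C_c^\infty(\Z^\wedge)$ put
\[
w_\phi=\phi+\op_{t-\eps}(S)(g-T^{(0)}\phi)=\phi+\op_{t-\eps}(S)T^{(0)}(w-\phi).
\]
By \eqref{GenInverse}, $T^{(0)}w_\phi=g$. Moreover $w_\phi\to w$ in $x^{t-\eps}W^k_\wedge$ when $\phi\to w$ in that space.

List the poles of $S$ of weight $t$ as $\sigma_1,\dots,\sigma_d$, each repeated according to its order. For $\delta>0$ let
\[
\chi_\delta(\sigma)=\prod_{j=1}^d\frac{\sigma-\sigma_j}{\sigma-\sigma_j+i\delta},
\]
and let $C_\delta$ be the corresponding Mellin multiplier. Both $\chi_\delta$ and $\chi_\delta S$ are holomorphic near the strip $t-\eps\leq\wt\sigma\leq t$. Hence, by \eqref{MellinOp},
\[
C_\delta w_\phi=C_\delta\phi+\op_t(\chi_\delta S)(g-T^{(0)}\phi)\in x^tW^k_\wedge .
\]
The $j$-th factor of $C_\delta$ is the identity minus multiplicative convolution with the function $\kappa_\delta$ equal to $\delta x^{i\sigma_j+\delta}$ for $x<1$ and to $0$ for $x>1$. For the measure $dx/x$ we have
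\[
\|x^{\eps-t}\kappa_\delta\|_{L^1}=\frac{\delta}{\delta+\eps},\qquad\|x^{-t}\kappa_\delta\|_{L^1}=1,\qquad\|x^{-t}\kappa_\delta\|_{L^p}=p^{-1/p}\delta^{1-1/p}.
\]
Let $\delta\to0$ and apply Young's inequality. By the first formula, convolution with $\kappa_\delta$ tends to $0$ in norm on $x^{t-\eps}W^k_\wedge$. By the second, it is uniformly bounded on $x^tW^0_\wedge$. By the third, and because $p>1$, it tends to $0$ in $x^tW^0_\wedge$ on each element of $C_c^\infty$, hence strongly. Consequently
\[
C_\delta w_\phi\to w_\phi\ \text{ in }x^{t-\eps}W^k_\wedge,\qquad T^{(0)}C_\delta w_\phi=C_\delta g\to g\ \text{ in }x^tW^0_\wedge .
\]
We thus obtain $v_j\in x^tW^k_\wedge$ with $v_j\to w$ in $x^{t-\eps}W^k_\wedge$ and $T^{(0)}v_j\to g$ in $x^tW^0_\wedge$. Finally,
\[
T(\omega v_j-w)=\omega T^{(0)}(v_j-w)+(T\omega-\omega T^{(0)})(v_j-w)
\]
tends to $0$ in $x^tW^0$, since $T\omega-\omega T^{(0)}\in x\Diff^k_b$ and $\eps\leq1$. So the sections $\omega v_j\in x^tW^k$ approximate $w$ as required.
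\end{proof}

\begin{proof}[Proof of Proposition~\ref{Lines}\textup{(b)}]
The hypothesis gives $T^{(0)}\omega w=\omega f+g$, where $g\in x^tW^0_\wedge$ vanishes for large $x$. For $\wt\sigma<t$ the Mellin transform of $\omega w$ converges in $H^{k,p}(\Z)$, and
\[
\hat T(\sigma)\widehat{\omega w}(\sigma)=\widehat{\omega f}(\sigma)+\hat g(\sigma).
\]
Fix $\sigma_0$ of weight $t$ and write $\sigma_\delta=\sigma_0+i\delta$, $\delta>0$. H\"older's inequality gives
\[
\|\hat g(\sigma_\delta)\|_{L^p(\Z)}=O(\delta^{1/p-1})=o(\delta^{-1})\qquad\text{as }\delta\to0 .
\]
Call a $C^\infty(\Z)$-valued meromorphic germ $F$ at $\sigma_0$ \emph{almost exact} if the distance in $L^p(\Z)$ from $F(\sigma_\delta)$ to $\hat T(\sigma_\delta)H^{k,p}(\Z)$ is $o(\delta^{-1})$. Call it \emph{exact} if $F=\hat Th$ for a $C^\infty(\Z)$-valued meromorphic germ $h$. The germ of $\widehat{\omega f}$ is almost exact. It therefore suffices to prove that an almost exact germ is the sum of an exact and a holomorphic germ.

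We use induction on the order $d$ of the pole, the case $d=0$ being trivial. Let $d\geq1$ and let $F_0$ be the coefficient of $(\sigma-\sigma_0)^{-d}$ in $F$. Multiplying by $(i\delta)^d$, we see that $F_0$ is the limit in $L^p(\Z)$ of elements $y_\delta\in\hat T(\sigma_\delta)H^{k,p}(\Z)$. Write $S=S'+S''$, where $S''$ is the singular part at $\sigma_0$. By \eqref{GenInverse},
\begin{equation}\label{Split}
y_\delta=\hat T(\sigma_\delta)S'(\sigma_\delta)y_\delta+\hat T(\sigma_\delta)S''(\sigma_\delta)y_\delta .
\end{equation}
The family $\hat TS'$ is holomorphic at $\sigma_0$ with values in the bounded operators on $L^p(\Z)$. So the first term converges to the value at $\sigma_0$ of the exact holomorphic germ $\hat TS'F_0$. It follows that the second term converges too.

The ranges of the operators $S''(\sigma)$ lie in a fixed finite-dimensional space $U\subset C^\infty(\Z)$. Since $\hat T$ is a polynomial, the spaces $\hat T(\sigma)U$ lie in a fixed finite-dimensional space $U'\subset C^\infty(\Z)$. The Smith normal form over the ring of holomorphic germs yields holomorphic bases $e_j(\sigma)$ of $U$ and $e'_j(\sigma)$ of $U'$ near $\sigma_0$, and integers $\rho$, $d_j$, such that
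\[
\hat Te_j=(\sigma-\sigma_0)^{d_j}e_j'\quad(j\leq\rho),\qquad\hat Te_j=0\quad(j>\rho).
\]
The germs $e'_1,\dots,e'_\rho$ are exact. The second term in \eqref{Split} lies in the span of their values at $\sigma_\delta$, so its limit lies in the span of their values at $\sigma_0$.

Altogether $F_0=G(\sigma_0)$ for an exact holomorphic germ $G$. Then $F-(\sigma-\sigma_0)^{-d}G$ is almost exact and has a pole of order less than $d$, which completes the induction.
\end{proof}

\section{The filtration by leading terms}\label{Filtration}

The argument of this section is algebraic. We state it with an extra parameter needed in Section~\ref{IBC}. Let $J$ be a bounded interval with $(\alpha,\beta]\subset J\subset(\alpha,\infty)$. Let $U$ be the range of the map $\HH^q_J\to\HH^q_{[\alpha,\beta)}$ induced by discarding the terms of weight at least $\beta$. For $\wt\sigma>\alpha$ let $U_\sigma\subset U$ be the image of $\F_\sigma\cap\ker P_J$.

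\begin{lemma}\label{Graded}
$U$ is the direct sum of the $U_\sigma$ with $\alpha<\wt\sigma\leq\alpha+1$, and $U_\sigma=0$ if $\wt\sigma\geq\beta$. For $\sigma\in\Sigma$ the map $u\mapsto[u_\sigma]$ induces an isomorphism
\[
U_\sigma/U_{\sigma-i}\cong Z^r_\sigma/B^{s(\sigma)}_\sigma,
\]
where $r$ is the largest integer with $\wt\sigma+r\in J$.
\end{lemma}

\begin{proof}
The operators $P_I$ and $Q_I$ preserve the class of an exponent modulo $i\mathbb Z$. All complexes therefore split according to these classes, which gives the direct sum. The vanishing of $U_\sigma$ for $\wt\sigma\geq\beta$ is clear.

Let $\sigma\in\Sigma$ and $s=s(\sigma)$. By the definition of $r$, the map $u\mapsto[u_\sigma]$ sends $\F_\sigma\cap\ker P_J$ onto $Z^r_\sigma$. We must show that the image of $u$ lies in $U_{\sigma-i}$ if and only if $[u_\sigma]\in B^s_\sigma$.

Suppose $u$ has the same image as $u'\in\F_{\sigma-i}\cap\ker P_J$. Then $u-u'$ agrees in weights below $\beta$ with the formal series $Qh$ for some $h\in\Sg_{[\alpha,\beta)}$. We may take the exponents of $h$ in $\sigma+i\mathbb Z$, and then $h\in x^{-s}\F_\sigma$. As $\wt\sigma<\beta$, the series $Qh$ belongs to $\F_\sigma$ and has leading term $u_\sigma$. So $[u_\sigma]\in B^s_\sigma$.

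Conversely, suppose $[u_\sigma]\in B^s_\sigma$. There is $h\in x^{-s}\F_\sigma$ with $Qh\in\F_\sigma$ and $[(Qh)_\sigma]=[u_\sigma]$. Adding an element of $\Sg_\sigma$ to $h$, we arrange that $(Qh)_\sigma=u_\sigma$. All weights in $h$ are at least $\alpha$, and we keep only those in $J'=J\cup\{\alpha\}$. Then $u-Q_{J'}h$ lies in $\F_{\sigma-i}\cap\ker P_J$ and has the same image as $u$.
\end{proof}

Theorem~\ref{ThmB} follows from Theorem~\ref{ThmA}, Lemma~\ref{Finite}, and Lemma~\ref{Graded} with $J=(\alpha,\beta]$. It tells us exactly when the first order formula remains correct.

\begin{corollary}\label{Criterion}
The two sides of \eqref{KMformula} have the same dimension if and only if $Z^{r(\sigma)}_\sigma=\HH^q_\sigma$ and $B^{s(\sigma)}_\sigma=0$ for all $\sigma\in\Sigma$. Either of the following conditions is sufficient:
\begin{enumerate}
\item[(a)] $P^{(k)}=0$ and $Q^{(k)}=0$ for $0<k<\nu_q$;
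\item[(b)] whenever $\sigma\in\Sigma$ and $\HH^q_\sigma\neq0$, one has $\HH^{q+1}_{\sigma+i(\nu_q-k)}=0$ for $1\leq k\leq r(\sigma)$ and $\HH^{q-1}_{\sigma-i(\nu_{q-1}-k)}=0$ for $1\leq k\leq s(\sigma)$.
\end{enumerate}
\end{corollary}

\begin{proof}
The first assertion is immediate from Theorem~\ref{ThmB}. Under (a), both truncated complexes in Theorem~\ref{ThmA} are direct sums of the complexes defining the $\HH^q_\sigma$.

Assume (b). If $u\in\F_\sigma$ and $Pu\in x^k\F_\sigma$ with $1\leq k\leq r(\sigma)$, then the leading term of $A_qu$ defines a class in $\HH^{q+1}_{\sigma+i(\nu_q-k)}=0$. So it can be removed by adding an element of $\Sg_{\sigma-ik}$ to $u$, and $Z^{k-1}_\sigma=Z^k_\sigma$. If $h\in x^{-k}\F_\sigma$ and $Qh\in\F_\sigma$ with $1\leq k\leq s(\sigma)$, then the leading term of $x^{\nu_{q-1}}h$ defines a class in $\HH^{q-1}_{\sigma-i(\nu_{q-1}-k)}=0$. So it can be removed by subtracting a series in the range of $A_{q-2}$. This does not change $Qh$, hence $B^k_\sigma=B^{k-1}_\sigma$.
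\end{proof}

For a single elliptic operator $\HH^1_\sigma=0$ for all $\sigma$, so (b) holds in degree $0$. This is why no loss of dimension occurs in \cite{Le,GM,SS05}.

\section{The Green pairing}\label{Green}

We now assume ellipticity in degrees $q$ and $q+1$, and first remove $\gamma$ from the notation. Multiplication by $x^{2\gamma-\nu_q}$ maps $\Sg_{\sigma^\star}$ onto $\Sg_{\bar\sigma}$. It conjugates the operators $x^{\nu_q}A_q^\star$ and $A^\star_{q+1}x^{\nu_{q+1}}$ into $P^*$ and a $b$-operator $Q'$. These satisfy $P^*Q'=0$ and have an exact symbol sequence. The maximal domain of $A_q^\star$ becomes
\[
\{v\in x^{-\beta}L^{p'}_b:P^*v\in x^{-\alpha}L^{p'}_b\},
\]
and the Green pairing becomes $\Gamma(u,v)=(Pu,v)-(u,P^*v)$.

The results of the preceding sections apply to $P^*$ and $Q'$, with the weights $-\beta<-\alpha$. Write $\E(\alpha,\beta)$ and $\E'(-\beta,-\alpha)$ for the two quotients. Each maximal operator is the adjoint of the opposite minimal operator. By the Hahn--Banach theorem, $\Gamma$ therefore induces a nondegenerate pairing
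\begin{equation}\label{Abstract}
\E(\alpha,\beta)\times\E'(-\beta,-\alpha)\to\C\qquad\text{for all }\alpha<\beta .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{ThmC}]
Let $u\in\ker P_{(\alpha,\beta]}$, $v\in\ker P^*_{(-\beta,-\alpha]}$, and $\omega_\eps(x)=\omega(x/\eps)$. Inserting $1-\omega_\eps$ in both terms of $\Gamma$ and integrating by parts gives
\[
\Gamma(\omega u,\omega v)=\lim_{\eps\to0}\bigl((P\omega_\eps-\omega_\eps P)u,v\bigr).
\]
The commutator is supported where $x$ is comparable to $\eps$. So a Taylor remainder of $P$ of high enough order contributes $o(1)$. By dilation invariance,
\[
\bigl(x^k(P^{(k)}\omega_\eps-\omega_\eps P^{(k)})u_\sigma,v_{\sigma'}\bigr)
\]
equals $\eps^{k+i(\sigma-\overline{\sigma'})}$ times a polynomial in $\log\eps$, and the constant term of the polynomial is the value of the expression at $\eps=1$. If a finite linear combination of functions $\eps^\lambda\log^j\eps$ has a limit as $\eps\to0$, that limit is the coefficient with $\lambda=j=0$. Hence
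\begin{equation}\label{PairingFormula}
\Gamma(\omega u,\omega v)=\sum_\sigma\sum_{k\geq0}\bigl(x^k(P^{(k)}\omega-\omega P^{(k)})u_\sigma,v_{\bar\sigma+ik}\bigr),
\end{equation}
which is the first assertion.

For $\alpha<t<\beta$ let $\E_{\geq t}$ and $\E_{>t}$ be the subspaces of $\E(\alpha,\beta)$ represented by elements of $\ker P_{[t,\beta]}$ and $\ker P_{(t,\beta]}$. Define $\E'_{\geq-t}$ and $\E'_{>-t}$ in $\E'(-\beta,-\alpha)$ in the same way. We claim that their annihilators are
\begin{equation}\label{Annihilators}
(\E_{>t})^\perp=\E'_{\geq-t},\qquad(\E_{\geq t})^\perp=\E'_{>-t}.
\end{equation}
By Theorem~\ref{ThmA}, $\E_{>t}$ is the image of $\E(t,\beta)$ in $\E(\alpha,\beta)$. Apply \eqref{Abstract} with the weights $t<\beta$: the class of $\omega v$ annihilates $\E_{>t}$ if and only if it vanishes in $\E'(-\beta,-t)$. By Theorem~\ref{ThmA} again, this means that $v$ agrees in weights below $-t$ with $Q'h$ for some $h\in\Sg_{[-\beta,-t)}$. In that case $v-Q'_{[-\beta,-\alpha]}h$ has the same class as $v$ in $\E'(-\beta,-\alpha)$, and its weights are at least $-t$. Conversely, if all weights in $v$ are at least $-t$, the condition holds with $h=0$. This proves the first identity. By Theorem~\ref{ThmB} the filtrations have finitely many jumps, so the second identity follows on replacing $t$ by a slightly smaller number.

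By \eqref{Annihilators}, $\Gamma$ pairs $\E_{\geq t}/\E_{>t}$ and $\E'_{\geq-t}/\E'_{>-t}$ nondegenerately. By Theorem~\ref{ThmB} these spaces are
\[
\bigoplus_{\wt\sigma=t}Z^r_\sigma/B^s_\sigma\quad\text{and}\quad\bigoplus_{\wt\sigma=t}Z^{\star,s}_{\sigma^\star}/B^{\star,r}_{\sigma^\star},\qquad r=\lfloor\beta-t\rfloor,\ s=\lfloor t-\alpha\rfloor .
\]
Since $\wt(\bar\sigma+ik)=-\wt\sigma-k$, only the terms of \eqref{PairingFormula} with $k=0$ and $\wt\sigma=t$ contribute to this pairing. So it is a direct sum over $\sigma$, and each summand is nondegenerate. For arbitrary $\sigma$, $r$, $s$, keep $P$, $Q$, $Q'$ fixed and take $\alpha=\wt\sigma-s-\frac12$ and $\beta=\wt\sigma+r+\frac12$.
\end{proof}

\section{The set of ideal boundary conditions}\label{IBC}

In this section \eqref{Complex} is elliptic in all degrees. Ideal boundary conditions correspond to the subcomplexes of the finite-dimensional complex $(\E^\bullet,\mathfrak a)$, and these form the variety studied in \cite[Section 8]{KM}. Up to isomorphism, a finite-dimensional complex is determined by its dimensions and ranks. Theorem~\ref{ThmB} gives the former, and the next result gives the latter.

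\begin{theorem}
For $\sigma\in\Sigma$ let $r'(\sigma)$ be the largest integer strictly less than $\beta+\nu_{q+1}-\wt\sigma$. Then
\[
\rank\mathfrak a_q=\sum_{\sigma\in\Sigma}\dim Z^{r(\sigma)}_\sigma/Z^{r'(\sigma)}_\sigma .
\]
In particular, $A_q\D^q_{\max}\subset\D^{q+1}_{\min}$ if and only if $Z^{r(\sigma)}_\sigma=Z^{r'(\sigma)}_\sigma$ for all $\sigma\in\Sigma$.
\end{theorem}

\begin{proof}
Let $\beta'=\beta+\nu_{q+1}$ and $u\in\ker P_{(\alpha,\beta]}$. By Lemma~\ref{Elementary}, $A_q\omega u$ is congruent to $\omega x^{-\nu_q}P_{(\alpha,\beta']}u$ modulo $\D^{q+1}_{\min}$. In degree $q+1$ the role of $Q$ is played by $x^{-\nu_q}Px^{\nu_q}$. So by Theorem~\ref{ThmA}, $A_q\omega u\in\D^{q+1}_{\min}$ if and only if $P_{(\alpha,\beta')}(u-h)=0$ for some $h\in\Sg_{[\beta,\beta')}$. Subtracting $h$ does not change the image in $\HH^q_{[\alpha,\beta)}$. Thus $\ker\mathfrak a_q$ corresponds to the range of $\HH^q_{(\alpha,\beta')}\to\HH^q_{[\alpha,\beta)}$. Lemma~\ref{Graded} with $J=(\alpha,\beta')$ gives
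\[
\dim\ker\mathfrak a_q=\sum_{\sigma\in\Sigma}\dim Z^{r'(\sigma)}_\sigma/B^{s(\sigma)}_\sigma,
\]
and we subtract this from $\dim\E^q$.
\end{proof}

\begin{proposition}\label{Euler}
Every ideal boundary condition $\D$ has finite-dimensional cohomology, and its Euler characteristic satisfies
\[
\chi(\D)=\chi(\D_{\min})+\sum_q(-1)^q\dim\D^q/\D^q_{\min}.
\]
\end{proposition}

\begin{proof}
If $u\in\D^q_{\max}$ and $u=QKu$, then Proposition~\ref{Lines}(a) with $\eps=\nu_{q-1}$ shows that $x^{\nu_{q-1}}Ku\in\D^{q-1}_{\min}$. By Lemma~\ref{Gauge}(c), $A_{q-1}\D^{q-1}_{\min}$ therefore has finite codimension in $\D^q_{\max}\cap\ker A_q$. This proves the first assertion. The formula follows from the long exact sequence of $0\to\D_{\min}\to\D\to\D/\D_{\min}\to0$.
\end{proof}

\section{On the sharpness of the results}\label{Examples}

Let $D\in\Diff^m_b(\M;E)$, $m\geq1$, have invertible principal $b$-symbol. Let $\nu>1$, let $k$ be an integer with $0<k<\nu$, and let $c\in\C$. Form the mapping cone of multiplication by $cx^k$:
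\[
T_0u=(Du,\,cx^ku),\qquad T_1(f,g)=cx^kf-x^kDx^{-k}g .
\]
Then $A_0=x^{-\nu}T_0$ and $A_1=x^{-2\nu}T_1x^\nu$ belong to $x^{-\nu}\Diff^m_b$ and form a complex that is elliptic in all degrees. Its principal symbols, and its Taylor coefficients of order less than $k$, do not depend on $c$. Put $\alpha=-\gamma$, $\beta=\nu-\gamma$, and
\[
N_\sigma=\Sg_\sigma\cap\ker D^{(0)},\qquad d(t_1,t_2)=\sum_{t_1<\wt\sigma<t_2}\dim N_\sigma .
\]

\begin{proposition}\label{Sharp}
If $c=0$, then $\dim\E^0=d(\alpha,\beta)$ and $\dim\E^1=d(\beta-k,\beta+\nu-k)$, in agreement with \eqref{KMformula}. If $c\neq0$, then
\[
\dim\E^0=\dim\E^1=d(\beta-k,\beta).
\]
\end{proposition}

\begin{proof}
The operator $D^{(0)}$ is surjective on each $\Sg_\sigma$. So every element of $N_\sigma$ is the leading term of a formal solution $h\in\F_\sigma$ of $Dh=0$.

In degree $0$ we have $\HH^0_\sigma=N_\sigma$ and $B^s_\sigma=0$. The solutions $h$ show that $Z^r_\sigma=N_\sigma$ if $c=0$ or $r<k$. Otherwise the second component of $T_0$ forces $Z^r_\sigma=0$. The condition $r(\sigma)<k$ means $\wt\sigma>\beta-k$, and Theorem~\ref{ThmB} gives $\dim\E^0$.

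In degree $1$, multiplication by $x^\nu$ lets us take $Q=T_0$ and $P=T_1$, with the interval of weights $(\beta,\beta+\nu)$. The second component identifies the indicial cohomology at $\sigma-ik$ with $x^kN_\sigma$. Each class is the leading term of a formal cocycle $(0,x^kh)$, so $Z^r_{\sigma-ik}$ is the whole space. If $c\neq0$, this cocycle equals $T_0(h/c)$, so $B^s_{\sigma-ik}$ is the whole space for $s\geq k$. If $c=0$ or $s<k$, the second component of an element of $T_0(x^{-s}\F_{\sigma-ik})$ has no term with exponent $\sigma-ik$, so $B^s_{\sigma-ik}=0$. Here the condition $s(\sigma-ik)<k$ means $\wt\sigma<\beta$, and Theorem~\ref{ThmB} gives $\dim\E^1$.
\end{proof}

For instance, on $\M=[0,1]$ take $D=\bigl(y(1-y)\partial_y-\lambda(1-2y)\bigr)^m$ with $\lambda\in\R$. Then $d(t_1,t_2)=2m$ if $t_1<\lambda<t_2$, and $d(t_1,t_2)=0$ otherwise. As $c$ leaves $0$, the dimension of $\E^0$ drops from $2m$ to $0$ if $\alpha<\lambda\leq\beta-k$, and that of $\E^1$ does so if $\beta\leq\lambda<\beta+\nu-k$. So both the spaces $Z^r_\sigma$ and the spaces $B^s_\sigma$ are needed in Theorem~\ref{ThmB}. In either case the other quotient is zero for all $c$. By Proposition~\ref{Euler}, the relative index $\chi(\D_{\max})-\chi(\D_{\min})$ is therefore not determined by the principal symbols and the indicial complex. For a single elliptic operator, and for a first order complex, it is so determined.

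\begin{example}\label{Surface}
Let $\M$ be a surface with a metric that has the form
\[
g=dx^2+f(x,\theta)^2d\theta^2,\qquad f=x+c(\theta)x^2+O(x^3),
\]
near each boundary circle, with $f$ smooth. The periods of $\theta$, that is, the cone angles, are arbitrary. The Gauss curvature is $K_g=-2c/x+O(1)$. Let
\[
Au=\nabla^2u+K_g\,u\,g .
\]
Up to the bundle automorphism $h\mapsto h-(\operatorname{tr}h)g$, this is the formal adjoint of the linearized scalar curvature. It lies in $x^{-2}\Diff^2_b$ and has injective symbol. We consider it in $L^2(g)=x^{-1}L^2_b$, so that $(\alpha,\beta)=(-1,1)$. In the orthonormal coframe $dx$, $f\,d\theta$,
\[
P^{(0)}u=\bigl(x^2u_{xx},\ xu_{x\theta}-u_\theta,\ u_{\theta\theta}+xu_x\bigr).
\]
At each cone point the indicial cohomology in $\Sigma$ is spanned by the constant $1$, with $\sigma=0$ and $r(0)=1$. Since $P1=-2cx\,g+O(x^2)$, this class lies in $Z^1_0$ if and only if there is a function $h(y,\theta)$, polynomial in $y=\log x$, with $P^{(0)}(xh)=(2cx,0,2cx)$. This reads
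\[
h_{yy}+h_y=2c,\qquad h_{y\theta}=0,\qquad h_{\theta\theta}+h+h_y=2c .
\]
The first equation gives $h_y=2c$, and the second makes $c$ constant. Differentiating the third in $y$ then gives $c=0$. Conversely $h=0$ is a solution if $c=0$. Hence $\dim\D_{\max}(A)/\D_{\min}(A)$ is the number of cone points near which the curvature is bounded, whereas \eqref{KMformula} would count all cone points. The obstruction has weight exactly $\beta$, so the space $\HH^0_{(\alpha,\beta)}$ would also give the wrong answer.
\end{example}

\begin{example}\label{Lone}
Let $A=d/dy$ on $\M=[0,1]$, with $\gamma=1$ and $p=1$. Then $x^{-1}L^1_b=L^1(0,1)$ and $(\alpha,\beta)=(-1,0)$. The only indicial root is $\sigma=0$, so $\HH^0_{[\alpha,\beta)}=0$. But $\D_{\max}/\D_{\min}=W^{1,1}(0,1)/W^{1,1}_0(0,1)$ has dimension two.
\end{example}

\section{Complexes of mixed order}\label{Mixed}

Suppose each bundle is a direct sum $E^q=\bigoplus_{j=0}^dE^q_j$, which we may take to be orthogonal. Suppose also that the component of $x^{\nu_q}A_q$ from $E^q_j$ to $E^{q+1}_k$ is a $b$-operator of order at most $m_q+j-k$. Define ellipticity in degree $q$ using the matrices of principal symbols of these orders, in the manner of Douglis and Nirenberg. The appropriate spaces are
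\[
W^\mu(E^q)=\bigoplus_jH^{\mu+j,p}_b(\M;E^q_j).
\]

\begin{theorem}
Theorems~\ref{ThmMin}, \ref{ThmA} and \ref{ThmB} hold for such complexes, with $L^p_b$ and $H^{m_q,p}_b$ replaced by $W^0$ and $W^{m_q}$.
\end{theorem}

\begin{proof}
Ellipticity entered the proofs only through Lemma~\ref{Gauge} and the families in \eqref{Homotopy}, so we construct these. Define diagonal operators on $E^{q-1}$, $E^q$ and $E^{q+1}$, respectively, by
\[
\Lambda_-=\bigoplus_j\Delta^{d+m-j},\qquad\Lambda=\bigoplus_j\Delta^j,\qquad\Lambda_+=\bigoplus_j\Delta^{d+l+j},
\]
and put
\[
X=P^*\Lambda_+,\qquad Y=\Lambda_-Q^*\Lambda,\qquad L=XP+\Lambda QY,\qquad n=2(d+l+m).
\]
The component of $L$ from $E^q_j$ to $E^q_k$ has order at most $n+j+k$. On $|\xi|=1$ the symbols of $\Lambda$ and $\Lambda_\pm$ are the identity, so the symbol matrix of $L$ is positive definite. Let $\widetilde W^\mu=\bigoplus_jH_b^{\mu-j,p}(\M;E^q_j)$. Then
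\[
L:W^{\mu+n}\to\widetilde W^\mu,\quad\Lambda:W^0\to\widetilde W^0,\quad X:W^0\to\widetilde W^{m-n},\quad Y:W^n\to W^l .
\]
Theorem~\ref{Single} holds for the Douglis--Nirenberg elliptic system $L$ between these two scales; see \cite{MP,LM}, or compose $L$ with order reductions in the cone calculus \cite{Sch91,SS01}. Since $PQ=0$ and $Q^*X=0$, the identity \eqref{Identity} becomes
\[
L(u-QYh)=XPu+\Lambda Q\Lambda_-Q^*(\Lambda u-Lh).
\]
With $LH=1-\Pi$ as before, take $K=YH\Lambda$. Then $L(u-QKu)-XPu=\Lambda Q\Lambda_-Q^*\Pi\Lambda u$ lies in a fixed finite-dimensional subspace of $C_c^\infty$, and the proof of Lemma~\ref{Gauge} applies. The indicial form of the same identity gives \eqref{Homotopy} with $S_P=\hat L^{-1}\hat X$ and $S_Q=\hat Y\hat L^{-1}\hat\Lambda$. The rest of Sections~\ref{Spaces}--\ref{Filtration} is unchanged, once the Sobolev spaces on $\Z$ and $\Z^\wedge$ are graded like those on $\M$.
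\end{proof}

\end{document}
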